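\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\AQ}{A_{\Q}}
\newcommand{\kk}{\mathbf k}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RES}{\mathrm{RES}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bdd}{^{\mathrm{bdd}}}
\newcommand{\Kdf}{K^{df}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fn}{Fn}
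\DeclareMathOperator{\pr}{pr}

\title{The value ring of motivic integration for an arbitrary value group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK1} assigns to a semi-algebraic set with a volume form its class in a Grothendieck ring. This integral is universal by construction, and the problem is to say what its values are.

Let $F$ be a valued field with value group $A$ and residue field $\mathbf F$ of characteristic $0$, and put $\AQ=\Q\otimes A$. Bounded semi-algebraic sets over $F$ with bounded volume forms, up to bijections preserving the valuation of the form, give a ring graded by dimension. Write $U_v=\{x:\val x=v\}$. Dividing the classes of dimension $n$ by $[U_0]^n$, one obtains the \emph{value ring} $W_F=\Kdf(\Vol_F)$.

The main theorem of \cite{HK2} computes this ring under three restrictions. The group $A$ is divisible; the ring is tensored with $\Q$; and certain elements are inverted, namely the class of the valuation ring and the $1-[U_{ma}]/[U_0]$, $m\ge1$, for some $a>0$. For other groups, including the groups $\Z^n$ of higher local fields, that theorem gives a homomorphism out of $W_F$. In this paper we remove all three restrictions and determine $W_F$ itself, for every $F$.

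The answer has two ingredients. The first comes from the residue field. For $v\in\AQ$ let $\RV_v$ be the set of leading terms of valuation $v$, a torsor under $G_m$. The definable subsets $Y$ of products of these torsors are the twisted varieties of \cite{HK1}. Their dimension-free Grothendieck ring $\Kdf(\RES)$ is spanned by the ratios $\cl Y_d=[Y]/[G_m]^d$, $d\ge\dim Y$. It contains the elements
\[
\varepsilon(v)=\cl{\RV_v}_1,\qquad \theta=\cl{\mathbb A^1}_1,\qquad
\pi_m=\theta^m-(\theta-1)^m=\cl{\mathbb A^m\setminus0}_m .
\]

The second comes from the value group. If $A$ is finitely generated, let $P_A$ be the ring of integer-valued quasi-polynomials on the lattice $\Hom(A,\Z)$. In general let $P_A$ be the direct limit of these rings over the finitely generated subgroups of $A$. Each $v\in\AQ$ gives an element $\ce v\in P_A$, the function $h\mapsto\ce{h(v)}$. The elements
\[
e(v)=1-\ce v-\ce{-v},\qquad c(v,v')=\ce v+\ce{v'}-\ce{v+v'}
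\]
are idempotent. For an idempotent $c$ we write $x^c=1-c+cx$. Put
\[
\Lambda_F=\bigl(\Kdf(\RES)[\pi_m^{-1}:m\ge1]\otimes_\Z P_A\bigr)\big/\bigl(\varepsilon(v)-e(v):v\in\AQ\bigr).
\]

\begin{thm}\label{main}
For every valued field $F$ of residue characteristic $0$, the ring $W_F$ is canonically a $\Lambda_F$-algebra. It is free as a $\Lambda_F$-module, with basis
\[
u_v=\frac{[\val x\ge v]-e(v)\,[\val x>v]}{[U_0]}\qquad(v\in\AQ).
\]
The multiplication is given by $u_0=1$ and
\begin{equation}\label{rule}
u_v\,u_{v'}=(\theta-1)^{c(v,v')}\,\theta^{c(-v,-v')}\,u_{v+v'} .
\end{equation}
\end{thm}

Here the balls carry the form $dx$. The structure map takes a subvariety of $\mathbb A^n$ over $\mathbf F$ to its preimage under the residue map. For $v>0$ it takes $\ce v$ to the class of $(\{0\le\val x<v\},dx/x)$.

When $A$ is divisible the theorem reads
\begin{equation}\label{divisible}
W_F\cong\Kdf(\Var_{\mathbf F})[\pi_m^{-1}:m\ge1]\otimes\bigl(\Z\oplus\Sym^{>0}A\bigr)\otimes\Z[q^A],
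\end{equation}
and the isomorphism of \cite{HK2} follows by tensoring with $\Q$ and localizing. In general $W_F$ is spread over the profinite group $\widehat A=\Hom(\AQ/A,\Q/\Z)$. The homomorphism of \cite{HK2} sees only the origin of this group, and it is never injective unless $A$ is divisible (Remark \ref{noninj}).

We give two applications. Corollary \ref{fields} lists all homomorphisms from $W_F$ to a field, in terms of motivic measures on twisted varieties; finding such homomorphisms was the stated motivation of \cite{HK2}. Corollary \ref{discrete} concerns $A=\Z$. Once the classes of the open and closed unit balls are inverted, an element of $W_F$ is determined by its equivariant volumes at the ramification indices $m=1,2,\dots$.

The first step of the proof identifies the dimension-free ring of bounded polytopes over $A$ with $P_A$ (Theorem \ref{poly}). It was shown in \cite{HK2}, by integration by parts, that this ring is generated over $\Q$ by intervals and points. We give a shorter proof with the same tool, and then find the relations. They all come from one dissection of a triangle. The passage from $\Q$ to $\Z$ uses binomial coefficients of definable sets. It was suggested by the theorem that a $\lambda$-ring with trivial Adams operations has no torsion \cite{El}.

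Related rings have been computed since \cite{HK2}. Nicaise \cite{Ni} determined the graded ring of unbounded polyhedra without volume forms, for divisible $A\subseteq\mathbb R$. Cluckers and Halupczok \cite{CH} classified bounded Presburger sets by polynomial invariants, up to all Presburger-definable bijections. For $A=\Z$, Theorem \ref{poly} says that the Ehrhart quasi-polynomial is a complete stable invariant of rational polytopes. Compare \cite{TW}, where it is shown not to decide equidecomposability in the plane, and \cite{LTT} for lattice polytopes. The volumes in Corollary \ref{discrete} are, up to normalization, those used by Hrushovski and Loeser \cite{HL} and by Forey and Yin \cite{FY} to recover motivic zeta functions.

From \cite{HK1,HK2} we use quantifier elimination in $\RV$ and the reduction from the valued field to $\RV$ (Facts \ref{qe} and \ref{lift}). See \cite{SV} for a reduction of this kind in Hensel minimal fields. Forey and Yin observed that the graded tensor decomposition of \cite[Proposition 10.10(2)]{HK1}, which is used in \cite{HK2}, is not surjective. We do not use it, and prove its dimension-free version directly (Proposition \ref{tensor}). Like those of \cite{HK2}, our results concern dimension-free rings. We do not determine what is lost in dividing by $[U_0]$.

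\section{The ring of bounded polytopes}

\subsection{Polytopes and quasi-polynomials}

Let $A$ be a subgroup of a sufficiently saturated divisible ordered Abelian group $\G\ne0$. Definable means definable over $A$. The ring $K_A=\Kdf(\G_A\bdd)$ is generated as a group by the classes of bounded definable sets $X\subseteq\G^n$, $n\ge0$. The relations are additivity,
\[
[X\times\{0\}]=[X],\qquad [MX+a]=[X]\quad(M\in GL_n(\Z),\ a\in A^n).
\]
The product is the Cartesian product. The construction commutes with directed unions of groups $A$.

For $v\in\AQ$ let $\iota(v)$ be the class of $[0,v)$ if $v\ge0$, and minus the class of $[v,0)$ if $v<0$. (For $v<0$ this differs from the convention of \cite{HK2}.) Then $[v,v')$ has class $\iota(v')-\iota(v)$, and $\iota(v+a)=\iota(v)+\iota(a)$ for $a\in A$. The point $\{v\}$ has class $1-\iota(v)-\iota(-v)$. We denote it by $e(v)$, anticipating Theorem \ref{poly}.

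The ring $P_A$ does not depend on the order, and is functorial for all homomorphisms of torsion-free Abelian groups. Write $C(\widehat A,\cdot)$ for locally constant functions on $\widehat A$. Let $s_v(\chi)\in[0,1)$ be the representative of $-\chi(v)$.

\begin{lem}\label{qp}
\begin{enumerate}
\item $P_{A\oplus A'}=P_A\otimes P_{A'}$.
\item If $a_1,\dots,a_d$ is a basis of $A$, every element of $P_A$ is obtained from the $\ce{a_i/N}$, $N\ge1$, by ring operations and the operations $x\mapsto\binom xk$.
\item $\Q\otimes P_A=C(\widehat A,\Q)\otimes\Sym\AQ$, with $\ce v=s_v+v$. For $p$ prime, $P_A/pP_A=C(\widehat A,\mathbb F_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume the groups finitely generated. Put $h_i=h(a_i)$. The integer-valued quasi-polynomials of period $N$ have the basis
\[
\prod_i \mathbf 1[h_i\equiv-j_i \bmod N]\binom{\ce{h_i/N}}{k_i},\qquad 0\le j_i<N,\ k_i\ge0 .
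\]
This gives (1). With $\rho=N\ce{h_i/N}-h_i$, the $i$-th indicator is $\binom\rho{j_i}\binom{N-1-\rho}{N-1-j_i}$, which gives (2). The map $h\mapsto(h\bmod\Z)$ from $\Hom(A,\Z)$ to $\widehat A$ identifies periodic functions with locally constant functions. Since every element of $P_A$ is periodic modulo $p$, (3) follows.
\end{proof}

Suppose that $A$ is finitely generated. We say that a property holds for \emph{almost all} $h\in\Hom(A,\Z)$ if it holds whenever $h$ is positive on a certain finite set of positive elements of $A$. Positive elements satisfy no non-trivial linear relation with non-negative coefficients. So these $h$ are the lattice points of a non-empty open cone. A quasi-polynomial vanishing at all lattice points of such a cone is zero.

Applying $h$ to the parameters of a formula for $X\subseteq\G^n$ gives a set $X_h\subseteq\Q^n$. By quantifier elimination, a first-order statement over $A$ true in $\G$ becomes true in $\Q$ for almost all $h$. Hence
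\[
\#[X](h)=|X_h\cap\Z^n|
\]
defines a ring homomorphism from $K_A$ to integer-valued functions, taken modulo equality for almost all $h$. It sends $\iota(v)$ to $\ce v$.

\subsection{Binomial coefficients}

\begin{lem}\label{binom}
$K_A$ is torsion-free, and is closed in $\Q\otimes K_A$ under $x\mapsto\binom xk$.
\end{lem}

\begin{proof}
Order $X\subseteq\G^n$ lexicographically, and let $X^{(k)}\subseteq\G^{nk}$ be the set of strictly increasing $k$-tuples from $X$. Sorting a tuple is piecewise a permutation of coordinates. So $[X^{(k)}]$ is unchanged when $X$ is replaced by $MX+a$ or by $X\times\{0\}$, and $[(X\sqcup Y)^{(k)}]=\sum_{i+j=k}[X^{(i)}][Y^{(j)}]$. Therefore $[X]\mapsto\sum_k[X^{(k)}]T^k$ extends to a homomorphism
\[
\lambda=\sum_k\lambda^kT^k:(K_A,+)\to1+TK_A[[T]].
\]
A further point of $X$ either lies in one of the $k+1$ gaps of an increasing $k$-tuple, or equals one of its $k$ entries. Thus for $x=[X]$,
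\[
x\lambda^k(x)=(k+1)\lambda^{k+1}(x)+k\lambda^k(x).
\]
These identities say that $(1+T)\lambda(x)'/\lambda(x)=x$. Both sides are additive in $x$, so they hold for all $x\in K_A$. Hence
\begin{equation}\label{falling}
k!\,\lambda^k(x)=x(x-1)\cdots(x-k+1).
\end{equation}

It remains to show that $px=0$ implies $x=0$, for $p$ prime. We may compute in $\Z_{(p)}\otimes K_A$. By \eqref{falling}, $p\lambda^k(x)=0$ for $0<k<p$. The polynomials $X(X-1)\cdots(X-p+1)$ and $X^p-X$ differ by an element of $pX\Z[X]$, and $(p-1)!\equiv-1 \bmod p$. So \eqref{falling} also gives $p\lambda^p(x)=x-x^p$.

Now consider the coefficient of $T^p$ in $\lambda(x)^p=\lambda(px)=1$. It is the sum of the products $\lambda^{k_1}(x)\cdots\lambda^{k_p}(x)$ with $\sum k_i=p$. Group the terms into orbits under cyclic rotation. The only fixed tuple is $(1,\dots,1)$, which contributes $x^p$. The orbit of $(p,0,\dots,0)$ contributes $p\lambda^p(x)$. Every other orbit contributes a multiple of some $p\lambda^k(x)$ with $0<k<p$. So $0=x^p+(x-x^p)=x$.
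\end{proof}

\subsection{Relations among intervals}

\begin{lem}\label{carry}
For $v,v'\in\AQ$, the element $\iota(v)+\iota(v')-\iota(v+v')$ of $K_A$ is idempotent.
\end{lem}

\begin{proof}
The element depends only on $v,v'$ modulo $A$, and is $0$ if $A=0$. So we may assume $v,v'>0$. For $a<b$ let
\[
T(a,b)=\{(x,y):x\ge a,\ y\ge0,\ x+y<b\}.
\]
The map $(x,y)\mapsto(x,x+y)$ takes it to $\{a\le x\le x'<b\}$. Hence $2[T(a,b)]=n(n+1)$, where $n=\iota(b)-\iota(a)$.

The triangle $T(0,v+v')$ is the disjoint union of the rectangle $[0,v)\times[0,v')$, the triangle $T(v,v+v')$, and the mirror image of $T(v',v+v')$. With $\alpha=\iota(v)$, $\beta=\iota(v')$ and $\gamma=\iota(v+v')$, this gives
\[
\gamma(\gamma+1)=2\alpha\beta+(\gamma-\alpha)(\gamma-\alpha+1)+(\gamma-\beta)(\gamma-\beta+1).
\]
On expanding, we find $(\alpha+\beta-\gamma)^2=\alpha+\beta-\gamma$.
\end{proof}

\begin{lem}\label{psi}
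There is a unique ring homomorphism $\psi_A:\Q\otimes P_A\to\Q\otimes K_A$ with $\psi_A(\ce v)=\iota(v)$ for all $v\in\AQ$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{qp}(2). Let $\ell:\AQ\to\Q\otimes K_A$ be the linear extension of $\iota|A$, and put $\sigma=\iota-\ell$. Then $\sigma$ factors through $\AQ/A$, and $\kappa(v,v')=\sigma(v)+\sigma(v')-\sigma(v+v')$ is idempotent by Lemma \ref{carry}. If $Nv\in A$ then
\[
N\sigma(v)=\sum_{j=1}^{N-1}\kappa(v,jv).
\]
So the $\Q$-algebra generated by the $\sigma(v)$ is generated by idempotents. It is therefore $C(Z,\Q)$ for a profinite space $Z$.

At a point $\zeta\in Z$, the displayed formula shows that $\sigma(v)(\zeta)\in[0,1)$. Also $v\mapsto-\sigma(v)(\zeta)$ is additive modulo $\Z$, so it defines $\chi_\zeta\in\widehat A$. Thus $\sigma(v)(\zeta)=s_v(\chi_\zeta)$. The map $\zeta\mapsto\chi_\zeta$ is continuous, and induces a homomorphism $C(\widehat A,\Q)\to\Q\otimes K_A$ with $s_v\mapsto\sigma(v)$. Combine it with $\Sym\ell$, using Lemma \ref{qp}(3).
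\end{proof}

\subsection{Families and their integrals}

A \emph{family} is a definable set $X\subseteq\G\times\G^n$ whose fibers $X_t$ are bounded. Let $\Fn_A$ be the Grothendieck group of families, where $X$ is identified with $X\times\{0\}$ and with its images under the maps
\[
(t,x)\mapsto(t,Mx+tm+a),\qquad M\in GL_n(\Z),\ m\in\Z^n,\ a\in A^n .
\]
It is a $K_A$-algebra under the fiberwise product. An element $\varphi$ has a value $\varphi(t)\in K_{A+\Z t}$ at each $t\in\G$. For $a\le b$ in $\AQ$, intersecting a family with $[a,b)\times\G^n$ defines a $K_A$-linear map $\int_a^b:\Fn_A\to K_A$. The intersection is bounded because definable functions are piecewise affine.

\begin{lem}\label{local}
If $\varphi(t)=0$, then $\mathbf 1_I\varphi=0$ for some definable $I\subseteq\G$ containing $t$. If all values of $\varphi$ vanish, then $\varphi=0$.
\end{lem}

\begin{proof}
The equality $\varphi(t)=0$ follows from finitely many defining relations of $K_{A+\Z t}$. The sets in them are fibers at $t$ of definable sets, and the translations have the form $tm+a$. The boundedness of these fibers and the validity of these relations are first-order conditions on $t$, which define $I$. The second statement follows by compactness.
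\end{proof}

For a polynomial $G\in\Q[x_1,x_2,\dots]$, let $G[t]$ be its value at $x_N=\iota(t/N)$. Let $G^+[t]$ be its value at $x_N=\iota(t/N)+e(t/N)$. With $t$ a variable these are elements of $\Q\otimes\Fn_A$. For $b\in\AQ$ we have $G[b]\in\Q\otimes K_A$.

\begin{lem}\label{ftc}
$\int_a^b(G^+[t]-G[t])\,dt=G[b]-G[a]$. Consequently $\int_a^bH[t]\,dt$ lies in the image of $\psi_A$ for every polynomial $H$.
\end{lem}

\begin{proof}
The polynomials $G$ for which the formula holds for all $A,a,b$ form a vector space containing the constants. It contains $x_N$, since $\{(Ny,y):a\le Ny<b\}$ has class $\iota(b/N)-\iota(a/N)$.

Suppose it contains $G$ and $H$, and put $g=G^+[t]-G[t]$, $h=H^+[t]-H[t]$. Cut the square $[a,b)^2$ into its diagonal and the two remaining triangles. This gives
\[
\int_a^bg\cdot\int_a^bh=\int_a^b\Bigl(h(t)\int_a^tg+g(t)\int_a^th+g(t)h(t)\Bigr)dt .
\]
By the formula over $A+\Z t$ and Lemma \ref{local}, the inner integrals may be replaced by $G[t]-G[a]$ and $H[t]-H[a]$. Rearranging,
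\[
\int_a^b\bigl(G[t]h+H[t]g+gh\bigr)dt=G[b]H[b]-G[a]H[a].
\]
This is the formula for $GH$. So the formula holds for all polynomials.

Every rational quasi-polynomial on $\Z$ has the form $f(n+1)-f(n)$, with $f$ a quasi-polynomial. Apply this to $H(\ce n,\ce{n/2},\dots)$, and write $f=G(\ce n,\ce{n/2},\dots)$ by Lemma \ref{qp}(2). Note that $\ce{(n+1)/N}=1-\ce{-n/N}$. Transport the resulting identity along $\Z\to A+\Z t$, $1\mapsto t$, and apply $\psi_{A+\Z t}$. We get $H[t]=G^+[t]-G[t]$ for every $t$, whence $\int_a^bH[t]\,dt=G[b]-G[a]$.
\end{proof}

\subsection{The structure of $K_A$}

\begin{thm}\label{poly}
For every ordered Abelian group $A$, the map $\psi_A$ restricts to an isomorphism $P_A\cong K_A$.
\end{thm}

\begin{proof}
We first show that the class of a bounded $X\subseteq\G^n$ lies in the image of $\psi_A$. We use induction on $n$, for all $A$ at once; the case $n=0$ is trivial. View $X\subseteq\G\times\G^{n-1}$ as a family. If $t\notin\AQ$ then $A+\Z t=A\oplus\Z t$. By induction and Lemma \ref{qp}(1),(2),
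\[
[X_t]=\sum_jp_jH_j[t]
\]
for some $p_j$ in the image of $\psi_A$ and some polynomials $H_j$. By Lemma \ref{local} and compactness, $\G$ is a finite union of points of $\AQ$ and of definable open intervals on each of which one such formula holds.

The part of $X$ over a point $v$ has class $e(v)[X_v]$, which is in the image by induction. The part over a bounded interval $(a,b)$ has class
\[
\sum_jp_j\Bigl(\int_a^bH_j[t]\,dt-e(a)H_j[a]\Bigr),
\]
which is in the image by Lemma \ref{ftc}. We may assume that $X$ is empty over the unbounded intervals. Thus $\psi_A$ is surjective.

For the rest we may assume $A$ finitely generated. The composite $\#\circ\psi_A$ takes a quasi-polynomial to itself, so $\psi_A$ is bijective. By Lemma \ref{binom}, $K_A\subseteq\Q\otimes K_A$. An element of $\psi_A^{-1}(K_A)$ takes integer values for almost all $h$. It is periodic modulo $\Z$, so it lies in $P_A$. Conversely, $\psi_A(P_A)\subseteq K_A$ by Lemmas \ref{qp}(2) and \ref{binom}.
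\end{proof}

From now on we identify $K_A$ with $P_A$.

\begin{rem}
It is asked in \cite[\S2]{HK2} whether the relation $2\iota(a/2)=\iota(a)+1-e(a/2)$, $a\in A$, begins a sequence of polynomial relations. It does: $\rho=n\iota(a/n)-\iota(a)$ satisfies $\binom\rho n=0$ and $e(a/n)=\binom{n-1-\rho}{n-1}$.

The theorem also shows that $(1-e(\frac a2))(1-e(\frac b2))(1-e(\frac{a-b}2))=0$ in $K_A$ for $a,b\in A$. This corrects an example stated without proof in the same section. It can be seen directly by multiplying the identity of Lemma \ref{carry}, for $v=a/2$ and $v'=-b/2$, by this product.
\end{rem}

\section{The rings with volume forms}

\subsection{Convolution on the value group}

Let $R_A\subseteq\Fn_A$ consist of the elements vanishing for all sufficiently negative $t$. Relations can be truncated to a half-line, so $R_A$ is also the Grothendieck group of the families that are empty for such $t$. We call these families \emph{bounded below}. We make $R_A$ a ring by convolution:
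\[
X*Y=\{(t+t',t,x,y):(t,x)\in X,\ (t',y)\in Y\}.
\]
This is the ring $\Kdf(\vol\G_A\bdd)$ of \cite[\S3]{HK2}. It is a $P_A$-algebra with unit $\mathbf 1_{t=0}$. Put
\[
\theta=\mathbf 1_{t\ge0},\qquad u_v=\mathbf 1_{t\ge v}-e(v)\mathbf 1_{t>v}.
\]
Let $S=\Z[\theta][\pi_m^{-1}:m\ge1]$, with $\theta$ an indeterminate. We embed $S$ in $\Z[[z]]$ by $\theta\mapsto1/(1-z)$.

\begin{lem}\label{series}
$S$ consists of the series $\sum_{n\ge0}g(n)z^n\in\Z[[z]]$ such that $g$ agrees with an element of $P_\Z$ for $n>0$. Those for which the agreement extends to $n=0$ form the ideal $\theta S$.
\end{lem}

\begin{proof}
By \cite[\S4.4]{St}, the series in question are the fractions $p(z)/(1-z^N)^d$ with $p\in\Z[z]$ and $\deg p\le Nd$, respectively $\deg p<Nd$. The former make up a ring containing $\theta$ and $\pi_N^{-1}=(1-z)^N/(1-z^N)$. Conversely,
\[
z^j/(1-z^N)^d=(\theta-1)^j\theta^{Nd-j}\pi_N^{-d}.
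\]
This lies in $S$ for $0\le j\le Nd$, and in $\theta S$ for $j<Nd$. Finally, elements of $\theta S$ have negative degree.
\end{proof}

\begin{prop}\label{conv}
The $\pi_m$ are invertible in $R_A$. The ring $R_A$ is a free $P_A\otimes S$-module with basis $(u_v)_{v\in\AQ}$, and \eqref{rule} holds in it.
\end{prop}

\begin{proof}
By passing to the limit we may assume $A$ finitely generated. Counting lattice points defines a ring homomorphism on $R_A$,
\[
\#[X](h)=\sum_{(n,x)\in X_h\text{ integral}}z^n\ \in\Z((z)),
\]
with values in functions of $h$ modulo equality for almost all $h$.

Let $f=f(h,n)\in P_{A\oplus\Z}$. There is an element $f(t)\in\Fn_A$ whose value at each $t$ is the image of $f$ in $P_{A+\Z t}$, and whose fiber count at $(h,n)$ is $f(h,n)$. This is clear for $f=\ce v$ and $f=\ce{n/N}$. It follows in general from Lemma \ref{qp}(2), because products and the operations $\lambda^k$ can be performed fiberwise. Using pointwise products, put
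\[
R_v=\{p\,\mathbf 1_{t=v}+f(t)\mathbf 1_{t>v}:p\in P_A,\ f\in P_{A\oplus\Z}\}.
\]
By Theorem \ref{poly}, Lemma \ref{local} and compactness, an element of $R_A$ has the form $f(t)$ on each interval complementary to some finite subset of $\AQ$. An element supported at $v$ has the form $p\mathbf 1_{t=v}$. Hence $R_A=\sum_vR_v$. The count of the displayed element of $R_v$ is
\begin{equation}\label{count}
(e(v)p)(h)\,z^{\ce{h(v)}}+\sum_{n>h(v)}f(h,n)z^n .
\end{equation}

Suppose a sum of such elements, with data $(v_i,p_i,f_i)$ and $v_1<\dots<v_r$, has count zero. Then $f_1(h,n)=0$ for almost all $h$ and all $n$ with $h(v_1)<n<h(v_2)$; if $r=1$ there is no upper bound. These $(h,n)$ are the lattice points of a non-empty open cone, so $f_1=0$. The coefficient of $z^{h(v_1)}$ shows that $e(v_1)p_1=0$. Hence $p_1\mathbf 1_{t=v_1}=e(v_1)p_1\mathbf 1_{t=v_1}=0$. By induction on $r$, every summand is zero. Thus $R_A=\bigoplus_vR_v$, and $\#$ is injective.

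The substitution $n\mapsto n+\ce{h(v)}$ is an automorphism of $P_{A\oplus\Z}=P_A\otimes P_\Z$. It turns the range $n>h(v)$ into $n>0$ where $e(v)=1$, and into $n\ge0$ where $e(v)=0$. By Lemma \ref{series}, the series \eqref{count} therefore fill out exactly
\[
z^{\ce v}\,\theta^{1-e(v)}\,(P_A\otimes S).
\]
Here $P_A\otimes S$ is embedded in the functions of $h$, since $P_A$ is and both factors are torsion-free. As $z\theta=\theta-1$, we have
\begin{equation}\label{ucount}
\#u_v=z^{\ce v}\theta^{1-e(v)}=(\theta-1)^{\ce v}\,\theta^{\ce{-v}},
\end{equation}
which is a unit of $\Z((z))$ for each $h$. So $R_0$ is a subring isomorphic to $P_A\otimes S$, and $R_v$ is the free $R_0$-module on $u_v$. The rule \eqref{rule} follows from \eqref{ucount}.
\end{proof}

\subsection{Weighted subsets of $\RV$}

We now work in a saturated algebraically closed valued field $\VF$ extending $F$, with exact sequence
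\[
1\to\kk^*\to\RV\xrightarrow{\val}\G\to0
\]
and leading term map $\rv:\VF^*\to\RV$. Definable means definable over $F$. For $\gamma\in\G^m$ put $\RV_\gamma=\val^{-1}(\gamma)$. Quantifier elimination takes the following form; see \cite[\S3]{HK1}.

\begin{fact}\label{qe}
A definable subset of $\RV^m$ is a Boolean combination of conditions $\val(ax^\nu)\ge0$, and of conditions
\[
\val(a_jx^{\nu_j})=0\text{ for all }j,\quad\text{and}\quad\textstyle\sum_ja_jx^{\nu_j}=0\text{ in }\kk .
\]
Here $a,a_j\in\rv(F^*)$ and $\nu,\nu_j\in\Z^m$.
\end{fact}

The ring $\Kdf(\RES)$ is generated as a group by symbols $\cl Y_d$, where $Y\subseteq\RV^m$ is definable, $\val Y$ is finite and $d\ge\dim Y$. They are additive, invariant under definable bijections, and satisfy $\cl{Y\times G_m}_{d+1}=\cl Y_d$. For $\gamma\in\AQ^m$ write $\varepsilon(\gamma)=\prod\varepsilon(\gamma_i)$, and define $e(\gamma)$ likewise. If $Y\subseteq\RV_\gamma$, then $Y\times\RV_\gamma\cong Y\times G_m^m$ by division. So
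\begin{equation}\label{absorb}
\varepsilon(\gamma)\cl Y_d=\cl Y_d .
\end{equation}

An object of $\vol\RV\bdd[n]$ is a definable set $X\subseteq\RV^m$ with a definable finite-to-one map $f:X\to\RV^n$ such that the $\val f_i$ are bounded below. Its \emph{weight} is $w=\sum\val f_i$. The morphisms are the definable bijections preserving the weight. The class of the object, divided by $[G_m]^n$, thus depends only on $X,w,n$. We denote it by $[X,w]_n\in\Kdf(\vol\RV\bdd)$.

\begin{lem}\label{Psi}
There is a ring homomorphism
\[
\Psi:\bigl(\Kdf(\RES)\otimes R_A\bigr)/(\varepsilon(v)-e(v):v\in\AQ)\to\Kdf(\vol\RV\bdd)
\]
taking $\cl Y_d$ to $[Y,0]_d$, and a family $D\subseteq\G\times\G^n$ that is bounded below to $[\val^{-1}D,t]_{n+1}$.
\end{lem}

\begin{proof}
We must check that these weighted sets underlie objects. Let $Y\subseteq\RV_\gamma$. Raising the coordinates to a power and dividing by constants maps $Y$ finite-to-one into a torus over $\mathbf F$. Noether normalization then gives a definable finite-to-one map to $\kk^d$, hence one to $(\kk^*)^d$. Its weight is $0$.

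For $D$ it suffices to find, piecewise, a matrix in $GL_{n+1}(\Z)$ taking $(t,x)\in D$ to a tuple that is bounded below and has sum $t$. The corresponding monomial maps then give $f$. Choose $\gamma\ge0$ in $\AQ$ and an integer $N$ such that $D_t\subseteq[-Nt,Nt)^n$ for $t>\gamma$. The part $t\le\gamma$ is bounded, and there we use $(x,t-\sum x_i)$. Cut the rest into finitely many pieces so that, after subtracting integer multiples of $t$ from the $x_i$ and permuting them, $0\le x_1\le\dots\le x_n<t$. There we use $(x_1,x_2-x_1,\dots,t-x_n)$.

The transformations defining $R_A$ lift to weight-preserving monomial maps, and convolution lifts to the product. Finally, $e(v)$ goes to $[G_m\times\RV_v,0]_2$, which is the image of $\varepsilon(v)$.
\end{proof}

The decomposition into blocks in the next proof is that of \cite[\S\S3,10]{HK1}.

\begin{prop}\label{tensor}
$\Psi$ is an isomorphism.
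\end{prop}

\begin{proof}
\emph{Blocks.} Call a non-empty definable $X\subseteq\RV^m$ a \emph{block} for a direct summand $N\subseteq\Z^m$ of rank $b$ if, in monomial coordinates adapted to a splitting $\Z^m=\Z^{m-b}\oplus N$,
\begin{equation}\label{block}
X=Y\times\val^{-1}(\Delta_1),\qquad Y\subseteq\RV_\gamma,\quad\gamma\in\AQ^{m-b},\quad\Delta_1\subseteq\G^b .
\end{equation}
Equivalently, $X=p^{-1}(Y)\cap\val^{-1}(\Delta)$, where $p:\RV^m\to\RV^{m-b}$ is the quotient by $N\otimes\RV$, and $\Delta=\val X$ lies over $\gamma$. So the condition does not depend on the splitting, and $N$ determines $Y$ up to isomorphism.

Given finitely many definable subsets of $\RV^m$, partition $\G^m$ by the signs of all the $\val(ax^\nu)$ occurring in their descriptions by Fact \ref{qe}. On one part, let $N$ be the lattice orthogonal to those $\nu$ for which the sign is $0$. The corresponding $x^\nu$ factor through $p$. So over this part each of the sets is empty or a block for $N$.

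\emph{An additive invariant.} Fix $n$. Let $X\subseteq\RV^m$ be definable and let $w$ be a linear form on $\G^m$ with integer coefficients. Call $(X,w)$ \emph{admissible} if each $X\cap\RV_\delta$, $\delta\in\G^m$, has dimension at most $n$, and $w|\val X$ is bounded below and has bounded fibers. For definable $\Delta\subseteq\val X$, let $[\Delta,w]\in R_A$ be the class of the family $\{(w(\delta),\delta):\delta\in\Delta\}$. For an admissible block \eqref{block} we have $\dim Y\le n-b$, and we put
\[
\Phi(X,w)=\cl Y_{n-b}\otimes[\val X,w],
\]
an element of the domain of $\Psi$.

This does not depend on $N$. Indeed, there is a smallest direct summand $N'$ such that $\val X$ lies in a coset of $N'\otimes\G$, and $X$ is also a block for $N'$. Passing from $N$ to $N'$ replaces $Y$ by $Y\times\RV_{\gamma'}$, where $\gamma'$ lists coordinates that are constant on $\Delta_1$. This multiplies the expression by $\varepsilon(\gamma')=e(\gamma')$, which fixes $[\val X,w]$.

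For any admissible pair, partition $\val X$ so that the parts of $X$ are blocks, and add up their values. The class $[\Delta,w]$ is additive in $\Delta$, so a common refinement shows that the sum is independent of the partition. The class $\cl Y_{n-b}$ is additive in $Y$, so simultaneous decomposition shows that $\Phi$ is additive in $X$.

\emph{Invariance.} Consider a weight-preserving definable bijection between admissible pairs. Its graph $Z$ is admissible, and the two linear forms agree on $\val Z$. It is therefore enough to show that $\Phi$ is unchanged by a coordinate projection $\pr$ that is injective on $Z$, when $w$ factors through $\pr$. By additivity we may assume that $Z$ is a block for a lattice $N$.

Then $Z$ is stable under the torus $N\otimes\kk^*$, so $\pr$ is injective on this torus. Since $\kk$ is algebraically closed of characteristic $0$, $\pr$ maps $N$ isomorphically onto a direct summand. Choose a complement to $\pr N$; its preimage is a complement to $N$. In these coordinates $\pr=\pr_0\times\mathrm{id}$, and
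\[
Z=Y\times\val^{-1}(\Delta_1),\qquad\pr Z=\pr_0(Y)\times\val^{-1}(\Delta_1),
\]
with $\pr_0$ injective on $Y\subseteq\RV_\gamma$. The two values of $\Phi$ are thus the products of one and the same element by $e(\gamma)$ and by $e(\pr_0\gamma)$. By \eqref{absorb}, both factors are absorbed by $\cl Y_{n-b}=\cl{\pr_0Y}_{n-b}$.

\emph{Conclusion.} Given an object $(X,f)$ of $\vol\RV\bdd[n]$, replace $X$ by the graph of $f$. Then $f$ is a coordinate projection, and the weight is an integral linear form $w$. On a block of $X$, the projection is injective on $N$ because $f$ is finite-to-one. So there $\val x$ is an affine function of $\val f(x)$. It follows that $(X,w)$ is admissible. Replacing $(X,n)$ by $(X\times G_m,n+1)$ does not change $\Phi$. Hence $\Phi$ defines an additive map on $\Kdf(\vol\RV\bdd)$.

For non-empty $Y\subseteq\RV_\gamma$ and $D$, the set $Y\times\val^{-1}D$ is a block. So $\Phi\Psi(\cl Y_d\otimes[D])=\cl Y_d\otimes e(\gamma)[D]$, and $\Phi\Psi$ is the identity by \eqref{absorb}. Conversely, let $X$ be a block \eqref{block} of an object, and let $D=\{(w(\delta),\delta):\delta\in\val X\}$. Write $(y,x)^w$ for the monomial with exponent $w$. The map
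\[
(y;r,y',x)\mapsto\bigl((y,x),\ y'/y,\ r/(y,x)^w\bigr)
\]
is a weight-preserving bijection $Y\times\val^{-1}D\to X\times G_m^{m-b+1}$. Hence $\Psi\Phi(X,w)=[X,w]_n$.
\end{proof}

\subsection{Volume forms over the valued field}

An object of $\vol\VF\bdd[n]$ is a definable $X\subseteq\VF^m$ with a definable finite-to-one map $f:X\to\VF^n$ of bounded image. It carries the form $f^*(dx_1\wedge\dots\wedge dx_n)$. The morphisms are definable bijections, defined outside sets of dimension less than $n$, that preserve the valuation of the form. The dimension-free ring of this category with respect to $[U_0]$ is $W_F$. As shown in \cite[\S3]{HK2}, one gets the same ring from bounded volume forms on bounded subsets of smooth varieties.

The following is the bounded form of \cite[Theorem 8.29]{HK1}, as stated in \cite[\S3]{HK2} in the proof of the main theorem.

\begin{fact}\label{lift}
Pullback along $\rv$ induces an isomorphism of graded Grothendieck semirings
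\[
K_+(\vol\RV\bdd[*])\big/\bigl([1]_1\sim[\RV^{>0}]_1\bigr)\cong K_+(\vol\VF\bdd[*]).
\]
Here $[1]_1$ is the class of the point $1\in\RV$, and $\RV^{>0}=\{x:\val x>0\}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
The isomorphism of Fact \ref{lift} takes $[G_m]$ to $[U_0]$. So $W_F$ is the quotient of $\Kdf(\vol\RV\bdd)$ by the relation $[\{1\},0]_1=[\RV^{>0},\val]_1$. Under $\Psi$, the left side is the element $\theta-1$ of $\Kdf(\RES)$, and the right side is the element $\theta-1$ of $R_A$. By Proposition \ref{tensor},
\[
W_F=\bigl(\Kdf(\RES)\otimes R_A\bigr)\big/\bigl(\varepsilon(v)-e(v),\ \theta\otimes1-1\otimes\theta\bigr).
\]
These relations lie in $\Kdf(\RES)\otimes P_A\otimes S$, and the quotient of that ring by them is $\Lambda_F$. Hence $W_F=\Lambda_F\otimes_{P_A\otimes S}R_A$. The half-lines $t\ge v$ and $t>v$ lift to the closed and open balls, up to a point. The theorem now follows from Proposition \ref{conv}.
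\end{proof}

Suppose $A$ is divisible. Every $\RV_v$ then has a definable point, so $\Kdf(\RES)=\Kdf(\Var_{\mathbf F})$. Also $\widehat A=0$, so $e(v)=1$, $c(v,v')=0$ and $P_A\subseteq\Sym A$. The constant term of an element of $P_A$ is its value at $h=0$, an integer, while $\Sym^{>0}A$ is additively generated by products of elements of $A$. This proves \eqref{divisible}, with $q^a=u_a$.

\begin{rem}
The valued field entered only through Facts \ref{qe} and \ref{lift}. The second holds for every effective $V$-minimal theory in the sense of \cite{HK1}. So Theorem \ref{main} holds for any such theory whose definable subsets of $\RV^m$ are those of Fact \ref{qe}.
\end{rem}

\subsection{Homomorphisms into fields}

Let $A\subseteq B\subseteq\AQ$ be a subgroup. Define $C_B$ like $\Kdf(\RES)$, but use only sets with valuations in $B$, and impose $\varepsilon(v)=1$ for $v\in B$. Thus $C_A=\Kdf(\Var_{\mathbf F})$. For $F=\mathbb C((t))$, twisted varieties correspond to complex varieties with an action of a group of roots of unity \cite[\S4.3]{HL}. The two maps of the next lemma are then the familiar passages to fixed points and to quotients.

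\begin{lem}\label{fixed}
\begin{enumerate}
\item The map $Y\mapsto Y\cap\val^{-1}(B^m)$ induces an isomorphism
\[
\Kdf(\RES)/(\varepsilon(v)-\mathbf 1_B(v):v\in\AQ)\cong C_B .
\]
\item For $B\subseteq B'$, the natural map $C_B\to C_{B'}$ has a $C_B$-linear retraction.
\end{enumerate}
\end{lem}

\begin{proof}
An element $\phi$ of $H=\Hom(\G/B,\kk^*)$ acts on $\RV$ by $r\mapsto\phi(\val r)r$. By Fact \ref{qe} this action preserves definable sets, so definable maps are equivariant. Its fixed set is $\val^{-1}(B)$. Hence the map in (1) is a well-defined ring homomorphism. The inclusion of the sets with valuations in $B$ induces an inverse, since by \eqref{absorb} a set $Y\subseteq\RV_\gamma$ with $\gamma\notin B^m$ vanishes in the quotient.

For (2), let $\gamma\in B'^m$, and let $\nu_1,\dots,\nu_m$ be a basis of $\{\nu\in\Z^m:\nu\cdot\gamma\in B\}$. The map $x\mapsto(x^{\nu_i})_i$ identifies $\RV_\gamma/H$ with some $\RV_{\gamma'}$, $\gamma'\in B^m$. The resulting operation $Y\mapsto Y/H$ is additive and respects dimension and definable bijections. It fixes the sets with valuations in $B$ and commutes with multiplication by them. Extending the basis by one vector shows that $(Y\times\RV_v)/H\cong(Y/H)\times\RV_{v'}$ for some $v'\in B$. So the operation respects the relations $\varepsilon(v)=1$.
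\end{proof}

For $\chi\in\widehat A$ put
\[
B_\chi=\{v\in\AQ:\chi(v)=0\},\qquad G_\chi=\{(v,r)\in\AQ\times\Q:r\equiv-\chi(v)\bmod\Z\}.
\]

\begin{cor}\label{fields}
Let $E$ be a field. Ring homomorphisms $W_F\to E$ correspond bijectively to the following data:
\begin{enumerate}
\item an element $\chi\in\widehat A$;
\item if $E$ has characteristic $0$, an additive map $A\to E$;
\item a ring homomorphism $\mu:C_{B_\chi}\to E$ with $\mu(\pi_m)\ne0$ for all $m$;
\item if $\mu(\theta)\ne0,1$, a character $G_\chi\to E^*$ taking $(0,1)$ to $1-\mu(\theta)^{-1}$; otherwise, a character $B_\chi\to E^*$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{qp}(3), the data (1) and (2) describe the homomorphisms $P_A\to E$. Such a homomorphism takes $e(v)$ to $\mathbf 1_{B_\chi}(v)$, and $c(v,v')$ to $s_v+s_{v'}-s_{v+v'}$, where $s_v=s_v(\chi)$. By Lemma \ref{fixed}(1), its extensions to $\Lambda_F$ are described by (3). It remains to solve \eqref{rule} in $E$, with $u_0=1$. We write $\theta$ for $\mu(\theta)$.

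If $\theta\ne0,1$, the rule says exactly that
\[
(v,s_v+j)\mapsto u_v\,\theta^{e(v)-1}(1-\theta^{-1})^j\qquad(j\in\Z)
\]
is a character of $G_\chi$. Suppose $\theta\in\{0,1\}$. If $v\notin B_\chi$ and $Nv\in A$, the rule gives $u_v^N=(\theta-1)^{Ns_v}\theta^{Ns_{-v}}u_{Nv}=0$. Once these $u_v$ are set to $0$, the rule says only that $v\mapsto u_v$ is a character of $B_\chi$.
\end{proof}

\begin{rem}\label{noninj}
Every $\chi$ occurs. Let $E$ be the fraction field of the group ring $\Q[\AQ\times\Q]$, and let $z\in E$ be the group element $(0,1)$. Take the zero map in (2) and the inclusion in (4). In (3), send $\cl Y_d$ to the virtual Poincar\'e polynomial of $Y$ at $z^{-1/2}$, divided by $(z^{-1}-1)^d$. The elements inverted in \cite{HK2} have non-zero images in $E$.

If $v\in\AQ\setminus A$, choose $\chi$ with $\chi(v)\ne0$. Then $1-e(v)$ goes to $1$, so it survives tensoring with $\Q$ and localizing. The homomorphism of \cite{HK2} kills it, being defined by passing to a divisible value group. So that homomorphism becomes an isomorphism only when $A$ is divisible.
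\end{rem}

\subsection{Discretely valued fields}

Let $A=\Z$. For $m\ge1$ let $M_m$ be the localization of $C_{\frac1m\Z}$ at $\theta$, $\theta-1$ and the $\pi_j$. In it $\mathbb L=\theta/(\theta-1)$ is the class of the affine line, and $\mathbb L$ and the $\mathbb L^j-1$ are units.

By Theorem \ref{main} there is a ring homomorphism $I_m:W_F\to M_m$ which evaluates $P_\Z$ at $m$, is given on $\Kdf(\RES)$ by Lemma \ref{fixed}(1), and takes $u_v$ to $(\theta-1)^{\ce{mv}}\theta^{\ce{-mv}}$. By \eqref{ucount} it agrees on $R_\Z$ with the count at $h=m$, $z=\mathbb L^{-1}$. So for an admissible pair $(X,w)$ with $X\subseteq\RV^r$,
\[
I_m([X,w]_n)=\sum_{\delta\in(\frac1m\Z)^r}\cl{X\cap\RV_\delta}_n\,\mathbb L^{-m\,w(\delta)},
\]
where the series is summed as a rational function. These are the equivariant volumes referred to in the introduction.

\begin{cor}\label{discrete}
If $A=\Z$, the maps $I_m$ embed $W_F[\theta^{-1},(\theta-1)^{-1}]$ in $\prod_{m\ge1}M_m$.
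\end{cor}

\begin{proof}
Let $x=\sum_vx_vu_v$, with $x_v\in\Lambda_F$, be killed by every $I_m$. Write the $x_v$ in terms of twisted varieties and quasi-polynomials. Choose a common period $N$ of the latter such that $\frac1N\Z$ contains all the $v$ and all the valuations that occur. Fix $r\in\{1,\dots,N\}$, let $g=\gcd(r,N)$, and let $\eta\in P_\Z$ be the indicator of $r+N\Z$.

Put $\Lambda'=\eta\Lambda_F[\theta^{-1},(\theta-1)^{-1}]$. For $v\in\frac1N\Z$, the element $\varepsilon(v)$ of $\Lambda'$ is $1$ if $v\in\frac1g\Z$, and $0$ otherwise. Let $\mathrm{Int}$ be the ring of integer-valued polynomials in $n=(m-r)/N$. There is thus a natural map $M_g\otimes\mathrm{Int}\to\Lambda'$, and by \eqref{absorb} each $\eta x_v$ is the image of some $y_v$. For $m=r+Nn$ with $n\ge0$, $I_m(x)$ is the image in $M_m$ of
\[
\sum_v(\theta-1)^{\ce{rv}}\theta^{\ce{-rv}}\;y_v(n)\,\mathbb L^{-Nvn}\ \in M_g .
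\]
By Lemma \ref{fixed}(2), $M_g\to M_m$ is injective. So this sum vanishes for all $n\ge0$.

Let $\tau$ be the shift in $n$. The $v$-th summand is killed by a power of $\tau-\mathbb L^{-Nv}$. These polynomials are pairwise comaximal in $M_g[\tau]$, since differences of distinct powers of $\mathbb L$ are units. Hence each summand vanishes, and $y_v(n)=0$ for all $n\ge0$. Expanding in the basis $\binom nk$ gives $y_v=0$. Summing over $r$, we conclude that each $x_v$ vanishes once $\theta$ and $\theta-1$ are inverted.
\end{proof}

\end{document}
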